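\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cV}{\mathcal V}
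\newcommand{\cM}{\mathcal M}
\newcommand{\fd}{\mathfrak d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Disc}{Disc}

\title{Fibrations on K-semistable degenerations of log Fano pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conic bundle and del Pezzo fibration structures on Fano varieties can be lost on the boundary of a K-moduli space. We show that, in every dimension, a fibration survives near the end of a wall crossing directed towards it. Suppose that $-(K_X+D)$ defines a fibration $X\to Z$. We prove that there is a uniform $\eta>0$ such that, for $1-\eta<c<1$, the fibration extends to every log Fano degeneration of $(X,cD)$ with stability threshold greater than $1-\eta$. Moreover, the base and the general fibre of the limit are K-semistable. When the moduli part is trivial, as for a conic bundle with a bisection, the discriminant therefore defines a morphism from the normalized K-moduli space to the K-moduli space of the bases.
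\end{abstract}

\maketitle

\section{Introduction}

A compact moduli space is most useful when the objects on its boundary keep the geometry of the general member. K-polystable log Fano pairs with fixed numerical invariants have a projective moduli space, by the work of many authors (see \cite{Xu}). The construction only sees the log anticanonical polarization. A Fano variety of higher Picard rank, however, is usually understood through a fibration $X\to Z$, such as a conic bundle or a del Pezzo fibration. This raises three questions about a K-semistable limit.
\begin{enumerate}[label=(\roman*)]
\item Does the fibration extend to the limit?
\item Is the base of the limit, together with its discriminant, K-semistable?
\item Is the general fibre of the limit K-semistable?
\end{enumerate}

DeVleming, Ji, Kennedy-Hunt and Quek \cite{DJKQ} studied the first question, and a GIT form of the second, for Fano threefolds of family 2.18. They did so by describing the K-moduli spaces of pairs $(\PP^1\times\PP^2,cR)$, with $R$ a $(2,2)$-surface and $c\le\frac12$. At $c=\frac12$, the projection to $\PP^2$ extends to all limits, the projection to $\PP^1$ does not, and the discriminant map to the GIT moduli space of plane quartics is not a morphism. They left the range $\frac12<c<1$ for later study.

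In this example $-(K+R)$ is the pullback of a line in $\PP^2$. Thus, as $c\to1$, the polarization approaches the class of the conic bundle and the volume tends to zero. We show that all three questions have positive answers whenever a wall crossing ends in this way. The base and the fibres may have any dimension, and no classification of limits is needed.

\subsection{Main results}
We work over $\C$, and log Fano pairs are always klt.

\begin{definition}
A \textsf{fibred pair} $(X,D)$ consists of a normal projective variety and an effective $\Q$-divisor such that $(X,cD)$ is log Fano for all rational $c<1$ close enough to $1$, and $L=-(K_X+D)$ is neither big nor numerically trivial.
\end{definition}

For a fibred pair, $X$ is klt, $(X,D)$ is lc, and $L$ is semiample. So $L\sim_\Q f^*L_Z$ for a contraction $f\colon X\to Z$ and an ample $\Q$-divisor $L_Z$. We call $f$ \textsf{the fibration} of $(X,D)$. The divisor $D$ is $f$-ample, so the general fibre of $f$ is a Fano variety. The canonical bundle formula
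\[
K_X+D\sim_\Q f^*(K_Z+B_Z+M_Z)
\]
makes the base into a generalized pair, with discriminant $B_Z$ and moduli part $M_Z$. Its K-semistability is defined by the valuative criterion, see Section~\ref{sec:cbf}.

Throughout the paper we fix a family of fibred pairs $(\cX_U,\cD_U)\to U$ over a smooth irreducible variety. By this we mean that the fibres are fibred pairs, and that $(\cX_U,c\cD_U)\to U$ is a $\Q$-Gorenstein family of log Fano pairs for all rational $c<1$ close to $1$. We write $n$, $d$ and $r=n-d$ for the dimensions of a member, of its base, and of its general fibre.

\begin{definition}
A \textsf{degenerating family} is a $\Q$-Gorenstein family of log Fano pairs $(\cX,c\cD)\to T$ over a smooth irreducible variety which, over a dense open subset $T^\circ\subset T$, is the pullback of $(\cX_U,c\cD_U)$ by a dominant morphism $T^\circ\to U$.
\end{definition}

Only $K_\cX+c\cD$ is assumed to be $\Q$-Cartier here. Let $\delta$ denote the stability threshold, so that K-semistability means $\delta\ge1$.

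\begin{maintheorem}\label{thm:main}
There is $\eta>0$, depending only on the family over $U$, with the following property. Let $c\in(1-\eta,1)\cap\Q$, let $(\cX,c\cD)\to T$ be a degenerating family, and let $0\in T$ be a closed point with
\[
\delta(X_0,cD_0)>1-\eta .
\]
Then the following hold after shrinking $T$ around $0$.
\begin{enumerate}
\item The divisor $-(K_\cX+\cD)$ is $\Q$-Cartier and semiample over $T$, and its ample model $\cZ$ is flat over $T$. The pair $(X_0,D_0)$ is a fibred pair, and its fibration $X_0\to Z$ is the fibre of $\cX\to\cZ$ over $0$. In particular $\dim Z=d$.
\item The generalized pair $(Z,B_Z+M_Z)$ is klt and K-semistable.
\item If $F$ is a general fibre of $X_0\to Z$, then $(F,cD_0|_F)$ is K-semistable.
\end{enumerate}
\end{maintheorem}

The number $\eta$ is independent of $c$ and of the degeneration. The conclusions are exact, although the hypothesis allows $(X_0,cD_0)$ to be K-unstable.

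\subsection{The discriminant morphism}
Suppose that the general fibre of $(\cX_U,c\cD_U)\to U$ is K-semistable. Let $\cM_c$ be the reduced closure of the locus of these pairs in the K-moduli stack, and let $M_c$ be its good moduli space. Let $M_c^\nu$ be the good moduli space of the normalization of $\cM_c$. If the general member is K-stable, this is the normalization of $M_c$.

\begin{maintheorem}\label{thm:disc}
Let $c\in(1-\eta,1)\cap\Q$, and assume that the general member is K-semistable.
\begin{enumerate}
\item For every point $[(X,cD)]$ of $\cM_c$, the pair $(X,D)$ is fibred over a $d$-dimensional base, and its base and general fibre are K-semistable.
\item Assume that the moduli b-divisor of the generic member is $\Q$-linearly trivial. This holds, for example, if $r=1$ and $D$ meets a general fibre in two reduced points. Then $(X,cD)\mapsto(Z,B_Z)$ defines a morphism $\Disc$ from $M_c^\nu$ to the K-moduli space of $d$-dimensional log Fano pairs.
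\end{enumerate}
\end{maintheorem}

\begin{example}
Let $R=(t_0^2Q_1+2t_0t_1Q_2+t_1^2Q_3=0)$ be a general $(2,e)$-divisor in $\PP^1\times\PP^d$, with $1\le e\le d$. Then $(\PP^1\times\PP^d,R)$ is a fibred pair with base $(\PP^d,\frac12\Delta)$, where $\Delta=(Q_1Q_3=Q_2^2)$.

When $d=e=2$, the general member is K-stable for all $c\in(0,1)\cap\Q$ by \cite{CFKP}. The K-semistable limits of the pairs $(\PP^2,\frac12\Delta)$ lie on $\PP^2$ or $\PP(1,1,4)$, and their moduli space maps to the GIT quotient of plane quartics \cite{ADL}. So, for $c$ near $1$, all K-semistable limits are fibred in conics over one of these two surfaces, and the discriminant map of \cite{DJKQ} is a morphism on $M_c^\nu$.
\end{example}

A boundary $D$ can be adapted to any given fibration of a Fano variety. This applies in particular to the quadric surface fibration of family 2.18, which is lost in the K-moduli space of the threefolds themselves.

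\begin{maincorollary}\label{cor:any}
Let $f\colon X\to Z$ be a contraction of a klt Fano variety with $0<\dim Z<\dim X$. Then $f$ is the fibration of a fibred pair $(X,D)$ such that $(X,cD)$ is K-stable for all $c$ near $1$. For any family of fibred pairs containing $(X,D)$ and any rational $c$ near $1$, every member of the projective moduli space $M_c$ is fibred in Fano varieties over a base of dimension $\dim Z$.
\end{maincorollary}

Our constant $\eta$ is not effective, and we do not claim that $X_0\to Z$ is flat.

\subsection{Relation to previous results}
Ascher, DeVleming and Liu \cite{ADL} and Zhou \cite{Zhou} established wall crossing when $D$ is proportional to $-K_X$. There the base is a point, and the ACC for log canonical thresholds controls the last chamber. After \cite{DJKQ} found an irrational wall in a non-proportional example, Liu and Zhou \cite{LZ} developed non-proportional wall crossing in general. Their chamber decomposition requires a positive lower bound on the volume, which fails in our setting.

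For a \emph{fixed} Calabi--Yau fibration, Hattori \cite{Hat} showed that K-semistability in the adiabatic limit implies twisted K-semistability of the base; see also \cite{DR}. Moduli of Calabi--Yau fibrations over curves are constructed in \cite{HH} and \cite{IZ}. In those works the fibration is part of the data. In Theorem~\ref{thm:main} it has to be produced, on degenerations that are not assumed to form a bounded family.

Several of our tools are adapted from earlier work. Harder--Narasimhan filtrations were combined with basis type divisors in \cite{CP,XZ20}, to deduce positivity from the stability of the fibres. We use them starting from the stability of the total space. Lemma~\ref{lem:fibre} is a version of the volume comparison of \cite{Fjt,Liu} with two different scales. The models in Section~\ref{sec:linear} resemble those used in \cite{PS,Bir} to study the coefficients of the discriminant, and Lemma~\ref{lem:gapbase} follows the method of \cite{BLX}.

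\subsection*{Outline}
Section~\ref{sec:prelim} collects the results that we quote. In Section~\ref{sec:linear} we prove that discriminants vary linearly, on a uniform interval, when $D$ is perturbed. In Section~\ref{sec:model} we replace $X_0$ by a fibred birational model $X$, on which the polarization of $X_0$ becomes a linear series in $L+(1-c)D$. Section~\ref{sec:bounds} contains the main estimate: almost K-semistability forces the slopes of $f_*\cO_X(ND)$ to be small compared with $1/(1-c)$. In Section~\ref{sec:proofs} we deduce that $L+(1-c)D$ is ample on $X$, so that $X=X_0$, and we prove the main theorems. Appendix~\ref{app} contains two finiteness lemmas, which turn approximate semistability into semistability.

\section{Preliminaries}\label{sec:prelim}

We follow the terminology of \cite{KM,Xu}. A \textsf{divisorial valuation} is a positive rational multiple of the order of vanishing along a prime divisor on a birational model. We use \cite{BCHM} and inversion of adjunction \cite{KM,Kaw} freely. The degree $m$ of a graded linear series is always sufficiently divisible.

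\subsection{K-stability}
Let $L$ be an ample $\Q$-divisor on a projective variety $Y$ that admits a klt boundary. A basis $s_1,\dots,s_a$ of a subspace of $H^0(Y,mL)$ has \textsf{basis type divisor} $\frac1{ma}\sum\operatorname{div}(s_i)$. For a prime divisor $P$ over $Y$, let $\tau(P)$ be the supremum of $\ord_P$ on $|L|_\Q$. Let $S_m(P)$ be its maximum on basis type divisors of $H^0(Y,mL)$, and let $S(P)=\lim S_m(P)$. By \cite{BJ},
\begin{equation}\label{eq:BJ}
\tau(P)\le(\dim Y+1)S(P),\qquad S_m(P)\le(1+o(1))S(P)\ \text{ uniformly in }P .
\end{equation}
For a log discrepancy function $A$, put $\delta=\inf_PA(P)/S(P)$. By \eqref{eq:BJ}, this is the limit as $m\to\infty$ of the infimum of the log canonical thresholds of basis type divisors of $H^0(Y,mL)$.

\subsection{The canonical bundle formula}\label{sec:cbf}
Let $f\colon X\to Z$ be a contraction of normal varieties. Let $\Delta\ge0$ satisfy $K_X+\Delta\sim_{\Q,Z}0$, with $(X,\Delta)$ lc over the generic point of $Z$. For a prime divisor $P$ over $Z$, put
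\[
A_\Delta(P)=\min\{A_{X,\Delta}(w)\mid w\text{ divisorial},\ w|_{\C(Z)}=\ord_P\}.
\]
If $\Xi\ge0$ is $\Q$-Cartier on $Z$, then $(X,\Delta+f^*\Xi)$ is lc if and only if $A_\Delta(P)\ge\ord_P\Xi$ for all $P$.

On a sufficiently high smooth model $Z_1\to Z$, put $B_1=\sum_{P\subset Z_1}(1-A_\Delta(P))P$. Then $A_\Delta=A_{Z_1,B_1}$, and $K_X+\Delta$ is $\Q$-linearly equivalent, on a common model, to the pullback of $K_{Z_1}+B_1+M_1$ for a nef divisor $M_1$. The b-divisor determined by $M_1$ depends only on the generic fibre and commutes with dominant base change, up to $\Q$-linear equivalence \cite{Amb,FG}. Moreover $M_1$ is semiample, by \cite[Theorem 1.5]{BFMT}. We write $B_Z$ and $M_Z$ for the pushforwards to $Z$. The divisor $B_Z$ is effective.

For a fibred pair $(X,D)$, the base is \textsf{klt} if $A_D>0$. It is \textsf{K-semistable} if
\[
\delta(Z,B_Z+M_Z):=\inf_PA_D(P)/S(P)\ge1 .
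\]
On the base of a fibred pair, $S$ and $\tau$ always refer to $L_Z$.

We also use boundaries of the form $B+\frac1q\fd$, where $\fd$ is a linear system of Weil divisors and $q\ge2$ is an integer. The log discrepancy of $P$ is then $\max_{G\in\fd}A_{Z,B+G/q}(P)$. By Bertini's theorem, such a pair is lc (resp.\ klt) if and only if $(Z,B+\frac1qG)$ is so for general $G\in\fd$.

\subsection{Three uniform bounds}
The first statement follows directly from the ACC for log canonical thresholds and the global ACC \cite[Theorems 1.1 and 1.5]{HMX}.

\begin{theorem}\label{thm:acc}
Given positive integers $n,I$, there is a rational number $t_0\in(0,\frac12]$ with the following property. Let $Y$ be normal of dimension at most $n$, let $E$ be a reduced divisor (possibly zero), and let $D\ge0$ be $\Q$-Cartier with $ID$ integral.
\begin{enumerate}[label=(\alph*)]
\item If $(Y,E+(1-t_0)D)$ is lc, then $(Y,E+D)$ is lc.
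\item If $Y$ is projective, $D\neq0$, $(Y,E+sD)$ is lc and $K_Y+E+sD\equiv0$, then $s\notin[1-t_0,1)$.
\end{enumerate}
\end{theorem}

Recall that the local volume of a $d$-dimensional klt pair at a closed point is the infimum of $A(w)^d\vol(w)$ over divisorial valuations $w$ centred there.

\begin{theorem}\label{thm:va}
Given $d$ and $v_0>0$, there is an integer $N>0$ with the following property. Let $Y$ be a $d$-dimensional projective variety of Fano type that has a klt boundary whose local volumes are all at least $v_0$. Then $NH$ is a very ample Cartier divisor for every ample $\Q$-Cartier Weil divisor $H$ on $Y$.
\end{theorem}

Indeed, the local Cartier indices of $H$ are at most $d^d/v_0$ by \cite[Corollary 1.4]{XZ21}, and effective base point freeness and very ampleness \cite{Kol} then apply. Finally, we need the following form of Langer's estimate. Its logarithmic dependence on the rank is essential.

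\begin{theorem}[{\cite[Theorem 3.3]{Lan}}]\label{thm:langer}
Let $H$ be very ample on a normal projective variety $Z$ of dimension $d$. Let $\cE$ be a torsion-free sheaf of rank $\rho$ whose maximal $H$-slope is at most $aH^d$, where $a\ge0$. Then
\[
h^0(Z,\cE)\le\frac{\rho H^d}{d!}\bigl(a+\log(\rho+1)+d\bigr)^d .
\]
\end{theorem}

\section{Linearity of the discriminant}\label{sec:linear}

Let $f\colon X\to Z$ be a contraction of normal projective varieties with $X$ klt of dimension at most $n$. Let $D\ge0$ be $f$-ample, with $ID$ integral, $(X,D)$ lc and $K_X+D\sim_{\Q,Z}0$. Let $t_0$ be as in Theorem~\ref{thm:acc}.

\begin{proposition}\label{prop:linear}
Let $\Theta\ge0$ satisfy $\Theta\sim_{\Q,Z}D$, and put $\Delta_t=(1-t)D+t\Theta$. Assume that $(X,\Delta_\eps)$ is klt over the generic point of $Z$ for some $\eps\in(0,t_0]$. Then:
\begin{enumerate}
\item $(X,\Delta_t)$ is klt over the generic point of $Z$ for all $t\in(0,t_0]$;
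\item for every prime divisor $P$ over $Z$, the function $t\mapsto A_{\Delta_t}(P)$ is affine on $[0,t_0]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We restrict to a general fibre $F$, which is a klt Fano variety. By convexity the claim holds for $t\le\eps$. Suppose that it first fails at $t\in(\eps,t_0]$. Then $(F,\Delta_t)$ is lc and has an lc place $E$. The log discrepancy of $E$ is affine in the parameter, positive at $\eps$ and zero at $t$. So $a=A_{F,D}(E)>0$.

Let $Y\to F$ be a $\Q$-factorial model on which $E$ is a divisor and which has no other exceptional divisor. Such a model exists and is of Fano type, because $(F,(1-\lambda)\Delta_t)$ is log Fano and gives $E$ log discrepancy less than $1$ for small $\lambda>0$. Let $D_Y,\Theta_Y$ be the strict transforms, with any component $E$ removed. Then
\[
K_Y+E+D_Y\equiv aE,\qquad K_Y+E+(1-t)D_Y+t\Theta_Y\equiv0 ,
\]
and the second pair is lc. Run a $(-E)$-MMP, and keep the same notation on the resulting Mori fibre space $Y'$. There $K_{Y'}+E+D_Y$ is relatively ample, while $K_{Y'}+E+(1-t)D_Y\equiv-t\Theta_Y$ is relatively anti-nef. So $D_Y$ is relatively ample, and $K_{Y'}+E+sD_Y$ is relatively trivial for some $s\in[1-t,1)$. The pair $(Y',E+(1-t)D_Y)$ is lc, so $(Y',E+sD_Y)$ is lc by Theorem~\ref{thm:acc}(a). Its general fibre contradicts Theorem~\ref{thm:acc}(b).

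(2) The function is a minimum of affine functions. It therefore suffices to find one valuation that attains the minimum at both $0$ and $t_0$.

Choose a smooth model $Z_1$ on which $P$ is a divisor, and a log resolution $X_1\to X$ with a morphism $f_1\colon X_1\to Z_1$, such that all divisors involved, including $f_1^*P$, have simple normal crossings. We shrink $Z_1$ freely around the generic point of $P$. Let $\Delta'$ be the sum of $A_{\Delta_{t_0}}(P)f_1^*P$ and the crepant pullback of $\Delta_{t_0}$. Its coefficients are at most $1$, its horizontal coefficients are less than $1$ by (1), and some component $E$ of $f_1^*P$ has coefficient $1$.

Take a small $\lambda>0$. Choose $R\ge0$ whose support consists of the horizontal divisors that are exceptional over $X$, together with the components of $f_1^*P$ other than $E$. We can choose its coefficients so that
\[
\Delta''=\Delta'-\lambda f_1^*P+R
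\]
has coefficients in $(0,1)$ along the support of $R$. Then $(X_1,\Delta'')$ is klt, $\Delta''$ is big over $Z_1$, and $K_{X_1}+\Delta''\sim_{\Q,Z_1}R$. So an MMP over $Z_1$ ends with a $\Q$-factorial model $Y$ on which the image $R_Y$ of $R$ is relatively semiample. It does not contract $E$. On the generic fibre $R$ has Iitaka dimension zero, so $R_Y$ is vertical. It is relatively nef and misses the component $E$ of the connected fibre over $P$. Hence $R_Y=0$.

Let $D_Y,\Theta_Y$ be the transforms of the horizontal parts of $D,\Theta$. The pair $(Y,E+(1-t_0)D_Y+t_0\Theta_Y)$ is crepant to $(X_1,\Delta')$, so it is lc. By Theorem~\ref{thm:acc}(a), $(Y,E+D_Y)$ is lc. This last pair is crepant to the sum of the crepant pullback of $D$ and $bf_1^*P$, where $b=A_{X,D}(E)/\ord_E(f_1^*P)$. Thus $b=A_D(P)$, and $E$ computes the minimum at $0$ as well as at $t_0$.
\end{proof}

\begin{corollary}\label{cor:ineq}
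Assume in addition that $(X,D)$ is a fibred pair with fibration $f$ and $\dim Z=d$. Let $\eps\in(0,t_0]\cap\Q$, and let $\Gamma\in|L+\eps D|_\Q$ be such that $(X,(1-\eps)D+\Gamma)$ is klt.
\begin{enumerate}
\item If $w$ is divisorial and $w|_{\C(Z)}=a\ord_P$ with $a>0$, then
\[
w(\Gamma)\le aA_D(P)+\tfrac{\eps}{t_0}A_X(w).
\]
\item Suppose that $N_1L_Z\sim_\Q H$ with $H$ very ample. If $\Xi\ge0$ is $\Q$-Cartier on $Z$ and $\Gamma\ge f^*\Xi$, then for all $P$
\[
\ord_P\Xi\le A_D(P)+\tfrac{\eps}{t_0}(d+1)N_1\tau(P).
\]
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Apply Proposition~\ref{prop:linear} with $\Theta=\Gamma/\eps$. Since $A_D\ge0$,
\[
0<aA_{\Delta_\eps}(P)\le aA_D(P)+\tfrac\eps{t_0}aA_{\Delta_{t_0}}(P)
\le aA_D(P)+\tfrac\eps{t_0}\bigl(A_X(w)-t_0w(\Theta)\bigr).
\]

(2) Apply Proposition~\ref{prop:linear} with $\Theta=(\Gamma-f^*\Xi)/\eps$. We get
\[
\ord_P\Xi\le A_{\Delta_\eps}(P)=A_D(P)+\tfrac\eps{t_0}\bigl(A_{\Delta_{t_0}}(P)-A_D(P)\bigr).
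\]
Let $Z\to\PP^d$ be a finite morphism defined by sections of $H$. On a high model $Z_1$ containing $P$, let $R$ be the ramification divisor of $Z_1\to\PP^d$, and let $B^t,M^t$ be the discriminant and moduli parts of $\Delta_t$. The divisor $R+B^t\sim_{\Q,Z}-M^t$ is anti-nef over $Z$ and has effective pushforward. It is effective by the negativity lemma. Hence
\[
A_{\Delta_{t_0}}(P)-A_D(P)=\ord_P(B^0-B^{t_0})\le\ord_P(R+B^0).
\]
Finally, $R+B^0+M^0$ is $\Q$-linearly equivalent to the pullback of $((d+1)N_1-1)L_Z$, and $M^0$ is semiample. So $\ord_P(R+B^0)\le(d+1)N_1\tau(P)$.
\end{proof}

\section{The fibred model of a degeneration}\label{sec:model}

\begin{notation}\label{not}
On the generic member of the family over $U$, choose $I$ with $ID$ integral, and a Cartier divisor $H_0\sim_\Q N_0L_Z$ with $N_0$ a positive integer. Put $v=L_Z^d$ and $u=(D|_F)^r$, and let $t_0=t_0(n,I)$.

From now on $0<\eps<\eta\le t_0$ are rational and $c=1-\eps$. We fix a degenerating family $(\cX,c\cD)\to T$ with $\delta(X_0,cD_0)>1-\eta$. We assume that $T$ is affine, shrink it freely around $0$, and let $p_1,\dots,p_e$ be regular parameters at $0$.

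The letter $C$ and the symbol $O(\cdot)$ denote constants that depend only on the family over $U$. The symbol $o(1)$ refers to $m\to\infty$, and need not be uniform.
\end{notation}

\begin{proposition}\label{prop:model}
There is a small birational map $\cX\dashrightarrow\cX'$ to a flat projective $T$-scheme with the following properties. We write $\cD'$ for the transform of $\cD$, and $(X,D)$ for the fibre of $(\cX',\cD')$ over $0$.
\begin{enumerate}
\item $\cD'$ and $\cL=-(K_{\cX'}+\cD')$ are $\Q$-Cartier, and $(X,D)$ is a fibred pair with $ID$ integral. The divisor $\cL$ is semiample over $T$, and its ample model $\cZ$ is flat over $T$. The fibre of $\cX'\to\cZ$ over $0$ is the fibration $f\colon X\to Z$ of $(X,D)$.
\item The section ring of $-(K_{X_0}+cD_0)$ is identified with a graded series $W_m\subset H^0(X,m(L+\eps D))$. If $\Gamma\in|W|_\Q$ corresponds to $\Gamma_0$ on $X_0$, then $(X,cD+\Gamma)$ and $(X_0,cD_0+\Gamma_0)$ are crepant birational.
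\item $\eps D+f^*\Xi\in|W|_\Q$ for every $\Xi\in|L_Z|_\Q$.
\item If $L+\eps D$ is ample on $X$, then $\cX'=\cX$.
\end{enumerate}
\end{proposition}

\begin{proof}
The variety $\cX$ is of Fano type over $T$. So there is $t_1\in(0,1)$ such that the ample model $\cX'$ of $-(K_\cX+(1-t)\cD)$ over $T$ is the same for all $t\in(0,t_1]$. It agrees with $\cX$ over the generic point of $T$. The preimage in $\cX$ of a prime divisor of $T$ is irreducible, so it is not contracted. Thus $\cX\dashrightarrow\cX'$ is small. On $\cX'$ the divisor $\cL+t\cD'$ is relatively ample for all $t\in(0,t_1]$. Hence $\cL$ and $\cD'$ are $\Q$-Cartier, and $\cL$ is relatively nef.

Choose a general $G\in|-(K_\cX+c\cD)|_\Q$, so that $(X_0,(c\cD+G)|_{X_0})$ is klt. Let $\cX_i\subset\cX$ and $\cX_i'\subset\cX'$ be defined by $p_1=\dots=p_i=0$, with the boundaries induced by $c\cD+G$. We claim that these are crepant birational klt pairs. This is clear for $i=0$. If it holds for $i-1$, add the divisor of $p_i$ to both boundaries. The pair on $\cX_{i-1}$ becomes plt, with $\cX_i$ as its only lc place. Every component of the Cartier divisor $\cX'_i$ is therefore this same place. So $\cX_i'$ is reduced, irreducible and normal, and it is not contained in $\cD'$. Adjunction proves the claim.

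In particular $(X,cD)$ is klt of dimension $n$. Since $\cX'$ is Cohen--Macaulay, it is flat over $T$ near $X$. It is smooth at the smooth points of $X$, so $ID$ is integral. By Theorem~\ref{thm:acc}(a), $(X,D)$ is lc. Hence $(\cX',(1-t_1)\cD')\to T$ is a family of log Fano pairs, and $\cL$ is semiample. By Kawamata--Viehweg vanishing, the pushforwards of $\cO(m\cL)$ are locally free and commute with base change. This proves (1).

Let $W_m$ be the image of the restriction map
\[
H^0(\cX,-m(K_\cX+c\cD))=H^0(\cX',m(\cL+\eps\cD'))\longrightarrow H^0(X,m(L+\eps D)).
\]
The source also surjects onto $H^0(X_0,-m(K_{X_0}+cD_0))$. Its elements are rational pluri-anticanonical tensors. Restriction from level $i-1$ to level $i$ is computed at the generic point of $\cX_i$, where $\cX_{i-1}$ and $\cX'_{i-1}$ agree. So the two restrictions of a section are the same rational tensor on $X_0$ and on $X$. This gives (2).

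Sections of $mL$ lift to $\cX'$, which gives (3). For (4), ampleness is open in families, and $\cX$ is the ample model of $\cL+\eps\cD'$.
\end{proof}

We record some consequences of flatness. The intersection numbers of $L$ and $D$ are those of the generic member, and so are $v$ and $u$. The volume of $W$ is
\begin{equation}\label{eq:vol}
(-K_{X_0}-cD_0)^n=(L+\eps D)^n=\tbinom nd uv\,\eps^r(1+O(\eps)).
\end{equation}
All coefficients of this polynomial in $\eps$ are fixed. We assume from now on that $\eta$ is small enough for the last factor to be at least $\frac12$.

The closure $\cH_0$ of $H_0$ in $\cZ$ is $\Q$-Cartier, because every prime divisor of $\cZ$ that does not dominate $T$ is a pullback from $T$. Its class restricts to the class of a Weil divisor $H_0\sim_\Q N_0L_Z$ on $Z$. The varieties $Z$ and $\cZ$ are of Fano type (the latter over $T$) by \cite[Lemma 2.8]{PS}. Thus $\Q$-Cartier divisorial sheaves on $\cX'$ and on $\cZ$ are Cohen--Macaulay \cite[Corollary 5.25]{KM}. They are therefore flat over $T$, with divisorial restrictions to the fibres.

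\section{Uniform bounds on the fibred model}\label{sec:bounds}

Call $\Gamma\in|W|_\Q$ \textsf{admissible} if $(X,cD+\Gamma)$ is klt. Put $\gamma=1/(2n+2)$. The hypothesis on $\delta$ is used only through the next lemma.

\begin{lemma}\label{lem:adm}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item For every $\Gamma_1\in|W|_\Q$ there is an admissible $\Gamma\ge\gamma\Gamma_1$.
\item For $m\gg0$ and every basis type divisor $\Gamma_b$ of $W_m$, there is $\Gamma'\in|W|_\Q$ such that $(1-\eta)\Gamma_b+\eta\Gamma'$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:model}(2) we may work on $X_0$. There $\delta>1-\eta\ge\frac12$. By \eqref{eq:BJ}, adding $\gamma\Gamma_1$ or $(1-\eta)\Gamma_b$ to $cD_0$ gives a klt pair. Now add a general member of the remaining ample class.
\end{proof}

\subsection{The base}

\begin{lemma}\label{lem:base}
There is an integer $N_2$, depending only on the family over $U$, such that $N_2$ times any ample $\Q$-Cartier Weil divisor on $Z$ is very ample.
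\end{lemma}

\begin{proof}
By Lemma~\ref{lem:adm}(a) and Proposition~\ref{prop:model}(3), the pair $(X,cD+\gamma f^*\Xi)$ is klt for all $\Xi\in|L_Z|_\Q$. Choose an ample $\Theta\ge0$ with $\Theta\sim_{\Q,Z}D$ and $(X,cD+2\eps\Theta)$ klt. Put $\Delta=cD+\eps\Theta$. Averaging the two pairs gives $A_\Delta(P)\ge\frac\gamma2\tau(P)$ for all $P$. A sufficiently general representative of the moduli part of $\Delta$ then gives a klt pair $(Z,\Delta_Z)$ with
\[
A_{Z,\Delta_Z}(P)\ge\tfrac12A_\Delta(P)\ge\tfrac\gamma4\tau(P).
\]
If $P$ is centred at a closed point, counting sections gives $\tau(P)^d\vol(\ord_P)\ge v$. So the local volumes of $(Z,\Delta_Z)$ are at least $(\gamma/4)^dv$, and Theorem~\ref{thm:va} applies.
\end{proof}

Put $H=N_2H_0$ and $N_1=N_0N_2$, so that $H\sim_\Q N_1L_Z$ is very ample. By flatness, $N_2\cH_0$ is Cartier near $Z$. A finite morphism $\varphi\colon Z\to\PP^d$ defined by sections of $H$ gives two facts. First, by the ramification formula,
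\begin{equation}\label{eq:KZ}
-K_Z\cdot H^{d-1}\le(d+1)H^d .
\end{equation}
Second, for every effective Weil $\Q$-divisor $\Xi$ on $Z$,
\begin{equation}\label{eq:dom}
\Xi\le\varphi^*\varphi_*\Xi\sim_\Q(\Xi\cdot H^{d-1})H ,
\end{equation}
with linear equivalence if $\Xi$ is integral.

\subsection{The fibre}
Let $F$ be the geometric generic fibre of $f$, and put $D_F=D|_F$.

\begin{lemma}\label{lem:fibre}
There is a multiple $N$ of $I$, depending only on the family over $U$, such that $ND_F\sim-NK_F$ is a very ample Cartier divisor.
\end{lemma}

\begin{proof}
The Picard group of the klt Fano variety $F$ is torsion free. So, by Theorem~\ref{thm:va}, it suffices to bound the local volumes of $F$ from below. Let $\nu=a\ord_E$ be a divisorial valuation centred at a closed point of $F$, scaled so that $A_F(\nu)=1$. We must bound $\vol(\nu)$ from below.

Spread $E$ out over a smooth variety $Z'$ that is \'etale over $Z$, so that its centre is a section of $X_{Z'}\to Z'$. Let $\mathfrak a_\lambda$ be the ideal of functions with $\nu\ge\lambda$. For very general $z\in Z'$, all the sheaves $\cO/\mathfrak a_\lambda$ are flat over $Z'$ at $z$. Their ranks are asymptotic to $\vol(\nu)\lambda^r/r!$.

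Let $w$ be the monomial valuation at the generic point of the fibre $E_z$, with weight $a$ on $E$ and weight $\eps$ on each of $d$ local coordinates at $z$. The ideal $\{w\ge\lambda\}$ contains $\mathfrak a_\lambda+\mathfrak m_z^{\lceil\lambda/\eps\rceil}$. Hence
\[
\vol(w)\le\tbinom nd\eps^{-d}\vol(\nu).
\]
Also $A_X(w)=1+d\eps$, and $w$ restricts to $\eps\ord_P$, where $P$ is the exceptional divisor of the blow-up of the image of $z$. Blowing up the fibre over that point shows that $A_D(P)\le d$. By Corollary~\ref{cor:ineq}(1) and Lemma~\ref{lem:adm}(a), we get $w(\Gamma)\le C\eps$ for all $\Gamma\in|W|_\Q$.

So $W_m$ injects into $\cO/\{w>C\eps m\}$. Therefore $\vol(W)\le(C\eps)^n\vol(w)\le C\eps^r\vol(\nu)$. By \eqref{eq:vol}, $\vol(\nu)\ge1/C$.
\end{proof}

\subsection{Slopes of direct images}
For a torsion-free sheaf $\cE$ on $Z$, we normalize the slope as
\[
\mu(\cE)=\frac{c_1(\cE)\cdot L_Z^{d-1}}{v\rk\cE},
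\]
so that $\cO(mL_Z)$ has slope $m$. Let $\cE^{\ge x}$ be the step of the Harder--Narasimhan filtration made of the slopes at least $x$. In characteristic zero, minimal slopes add under tensor products modulo torsion. Put $\cV=f_*\cO_X(ND)$.

\begin{proposition}\label{prop:slope}
For every $\kappa>0$, if $\eta$ is small enough in terms of $\kappa$ and the family over $U$, then $\mu_{\max}(\cV)\le3N\kappa/\eps$.
\end{proposition}

\begin{proof}
We may assume that $\kappa<2^{-r-2}$. Put $\cE_m=f_*\cO_X(m(L+\eps D))$ and $R_m=\rk\cE_m$. Then $R_m=(1+o(1))u(\eps m)^r/r!$, so \eqref{eq:vol} gives
\begin{equation}\label{eq:count}
\dim W_m=(1+O(\eps)+o(1))\,R_m\frac{vm^d}{d!}.
\end{equation}
Choose a basis $\{s_i\}$ of $W_m$ compatible with the subspaces $W_m\cap H^0(\cE_m^{\ge x})$. Let $x_i\ge0$ be maximal with $s_i\in H^0(\cE_m^{\ge mx_i})$. We write $\langle\cdot\rangle$ for the average over $i$.

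\smallskip
\noindent\underline{Step 1:} $\langle x_i\rangle\le1+C\eta$ for $m\gg0$.

Let $\Gamma$ be the admissible divisor that Lemma~\ref{lem:adm}(b) attaches to this basis, and put $y=(1-\eta)\langle x_i\rangle$. For $l$ divisible enough, $l\Gamma$ is the divisor of a section $s$ of $\cG=\cE_l^{\ge ly}$. Let $\Sigma\subset Z$ be a general complete intersection of $d-1$ members of a large multiple of $H$. By \cite{Fle}, the vector bundle $\cG|_\Sigma$ has minimal slope at least $ly\,(L_Z\cdot\Sigma)$.

Fix a general $z\in\Sigma$ and a rational $y'<y$. For large divisible $b$, the bundle $\Sym^b(\cG|_\Sigma)\otimes\cO_\Sigma(-bly'L_Z)$ is globally generated, so it has a section with value $s^b$ at $z$. On the klt variety $X_\Sigma=f^{-1}(\Sigma)$ this gives an effective divisor
\[
\Gamma_\Sigma\sim_\Q\bigl((1-y')L+\eps D\bigr)|_{X_\Sigma}
\]
that agrees with $\Gamma$ on the fibre over $z$. So $(X_\Sigma,cD+\Gamma_\Sigma)$ is klt over the generic point of $\Sigma$. By Proposition~\ref{prop:linear}(1), the same holds for the boundary $\Delta=(1-t_0)D+\frac{t_0}\eps\Gamma_\Sigma$. Now $K_{X_\Sigma/\Sigma}+\Delta$ is $\Q$-linearly equivalent to the pullback of
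\[
\bigl(-K_Z-L_Z-\tfrac{t_0}{\eps}(y'-1)L_Z\bigr)\big|_\Sigma .
\]
By the canonical bundle formula this has non-negative degree. So \eqref{eq:KZ} gives $y'\le1+\eps(d+1)N_1/t_0$. Letting $y'\to y$ proves Step 1.

\smallskip
\noindent\underline{Step 2:} For $m\gg0$, the Harder--Narasimhan factors of $\cE_m$ with slope in $[(1-\kappa)m,(1+\kappa)m]$ have total rank at least $(1-\kappa)R_m$.

Put $\tilde x_i=x_i+N_1(\log(R_m+1)+d)/m$. Then $\tilde x_i>0$ and $\tilde x_i=x_i+o(1)$. The number of indices with $x_i=x$ is at most $h^0$ of the factor of slope $mx$. For $J\subset\mathbb R$, let $R_m(J)$ be the total rank of the factors with slope in $mJ$. Theorem~\ref{thm:langer} gives
\begin{equation}\label{eq:langer}
\sum_{x_i\in J}\tilde x_i^{\,-d}\le R_m(J)\frac{vm^d}{d!}.
\end{equation}
For $J=\mathbb R$, this and \eqref{eq:count} give $\langle\tilde x_i^{\,-d}\rangle\le1+C\eps+o(1)$.

The function $\psi(x)=x^{-d}+dx-(d+1)$ on $(0,\infty)$ is convex and non-negative, and it vanishes only at $1$. By Step 1, $\langle\psi(\tilde x_i)\rangle\le C\eta+o(1)$. So, given $\kappa'>0$, if $\eta$ is small then a proportion at least $1-\kappa'$ of the $x_i$ lie in $J=[1-\kappa',1+\kappa']$. For this $J$, \eqref{eq:langer} and \eqref{eq:count} give
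\[
R_m(J)/R_m\ge(1-\kappa')(1+\kappa')^{-d}(1-C\eps)-o(1).
\]
Taking $\kappa'$ and then $\eta$ small proves Step 2.

\smallskip
\noindent\underline{Step 3:} The maximal slope.

Multiply the maximal destabilizing subsheaf of $\cE_m$ by $\cE_m^{\ge(1-\kappa)m}$. The product is a subsheaf of $\cE_{2m}$ with minimal slope at least $\mu_{\max}(\cE_m)+(1-\kappa)m$. The section ring of the generic fibre is a domain, so the product has rank at least $(1-\kappa)R_m>\kappa R_{2m}$. By Step 2 for $2m$, its minimal slope is at most $2(1+\kappa)m$. Hence $\mu_{\max}(\cE_m)\le(1+3\kappa)m$, that is,
\[
\mu_{\max}\bigl(f_*\cO_X(\eps mD)\bigr)\le3\kappa m .
\]
The $(\eps m/N)$-th tensor power of the maximal destabilizing subsheaf of $\cV$ maps non-trivially to $f_*\cO_X(\eps mD)$. The proposition follows.
\end{proof}

\begin{corollary}\label{cor:gen}
For every $\kappa>0$, if $\eta$ is small enough, there is a divisor
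\[
A=ND+jf^*H\sim_\Q N(D+kL),\qquad 1\le k\le\kappa/\eps,
\]
with $j$ an integer, whose global sections span $H^0(F,ND_F)$.
\end{corollary}

\begin{proof}
Let $\rho=\rk\cV$. The sheaf $\cO_X(ND+jf^*H)$ extends to a $T$-flat sheaf on $\cX'$, and it has no higher cohomology for $j\gg0$. So $\rho$ is the same as for the generic member. By semicontinuity, for all $j\ge1$,
\[
h^0(Z,\cV(jH))\ge\rho H^dj^d/d!-Cj^{d-1}.
\]
Apply Proposition~\ref{prop:slope} with some $\kappa'$. If the sections of $\cV(jH)$ generate a subsheaf of rank less than $\rho$, then Theorem~\ref{thm:langer} gives
\[
h^0(Z,\cV(jH))\le(\rho-1)H^d\,(j+C\kappa'/\eps+C)^d/d! .
\]
The two bounds are incompatible once $j\ge C(1+\kappa'/\eps)$. For the first such $j$ with $k=jN_1/N\ge1$, we have $\eps k\le C(\eta+\kappa')$. Now take $\kappa'$ and $\eta$ small.
\end{proof}

\section{Proofs of main theorems}\label{sec:proofs}

We keep $A$ and $k$ as in Corollary~\ref{cor:gen}. All constants below are independent of $\kappa$ and $\eta$. We will choose $\kappa$ small, and then $\eta$ small.

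\begin{lemma}\label{lem:degree}
Consider a subsystem of $|A|$ without base points on the generic fibre. On a resolution $\pi\colon Y\to X$, write its pullback as the sum of a free part of class $M$ and a fixed $\Q$-divisor $\Phi\ge0$. Then $M^{r+1}\cdot H^{d-1}$ and $M^r\cdot\Phi\cdot H^{d-1}$ are at most $Ck$, where $H$ is pulled back to $Y$.
\end{lemma}

\begin{proof}
Restrict to the preimage of a general complete intersection of $d-1$ members of $|H|$. There $\Phi$ is supported in fibres, on which $\pi^*A$ is nef. So all terms in
\[
A^{r+1}=M^{r+1}+\sum_{i=0}^r(\pi^*A)^i\cdot M^{r-i}\cdot\Phi
\]
are non-negative. Since $L^{d+1}=0$, the left side is an affine function of $k$ with fixed coefficients.
\end{proof}

First we show that the fibration extends.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Lemma~\ref{lem:adm}(a), Proposition~\ref{prop:model}(3) and Corollary~\ref{cor:ineq}(2) give $\gamma\tau(P)\le A_D(P)+C\eps\tau(P)$. So, for $\eta$ small,
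\begin{equation}\label{eq:alpha}
A_D(P)\ge\tfrac\gamma2\tau(P)\qquad\text{for all }P\text{ over }Z.
\end{equation}

Choose $r+1$ sections of $A$ without common zeros on the generic fibre, and let $Y,M,\Phi$ be as in Lemma~\ref{lem:degree}. They define a generically finite surjection $g\colon Y\to Z\times\PP^r$. The pushforward $\Xi_0$ of $M^r\cdot\Phi$ to $Z$ is an effective $\Q$-divisor of degree at most $Ck$. By \eqref{eq:dom}, there is $\Xi_1\ge\Xi_0$ with $\Xi_1\sim_\Q bL_Z$ and $1\le b\le Ck$.

We claim that $\Phi\le\pi^*f^*\Xi_1$. A component $E$ of $\Phi$ that is not contracted by $g$ maps onto $P\times\PP^r$ for a prime divisor $P\subset Z$. Then $M^r$ has degree at least $1$ on the generic fibre of $E\to P$. So
\[
\ord_E\Phi\le\ord_P\Xi_0\le\ord_E(\pi^*f^*\Xi_1).
\]
Moreover $\pi^*f^*\Xi_1-\Phi$ is $g$-anti-nef, because it is numerically equivalent to $-\pi^*A$ over $Z\times\PP^r$. The negativity lemma, applied to the birational part of the Stein factorization of $g$, proves the claim.

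Put $t=\gamma/(2b)$. By \eqref{eq:alpha}, $(X,D+tf^*\Xi_1)$ is lc. By the claim and Bertini's theorem, $(X,D+tG)$ is lc for a general member $G$ of our subsystem. The divisor $K_X+D+tG\sim_\Q-L+tA$ is $f$-ample. By the cone theorem for lc pairs \cite[Theorem 1.1]{Fuj}, each of its negative extremal rays is spanned by a curve on which it has degree at least $-2n$. Such a curve is not contracted by $f$. Hence $K_X+D+tG+2nf^*H$ is nef, and so is $D+k'L$, where
\[
k'=k+\frac{2nN_1}{tN}\le Ck\le\frac{C\kappa}{\eps}.
\]
For $\kappa$ small we get $k'<1/\eps$. Since $D+k''L$ is ample for $k''\gg0$, the divisor $L+\eps D$ is ample. Now Proposition~\ref{prop:model}(4) and (1) finish the proof.
\end{proof}

From now on $\cX'=\cX$, $X=X_0$, and $W_m=H^0(X,m(L+\eps D))$. The next lemma lets us test the base and the fibre separately.

\begin{lemma}\label{lem:product}
Let $k_1\ge0$ be rational with $\eps k_1\le\frac12$, and let $m\gg0$. Take sections of $\eps m(D+k_1L)$ that form a basis of the sections on the generic fibre, with basis type divisor $\Theta\sim_\Q D+k_1L$. Let $\Xi\sim_\Q L_Z$ be a basis type divisor of $H^0(Z,(1-\eps k_1)mL_Z)$. Then there is an admissible
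\[
\Gamma\ge\beta(\eps\Theta+f^*\Xi),\qquad\text{where }\ \beta=1-C(\eta+\eps k_1).
\]
\end{lemma}

\begin{proof}
The products of the two bases are linearly independent in $W_m$. By \eqref{eq:count}, their number is $((1-\eps k_1)^d+O(\eps)+o(1))\dim W_m$. Their basis type divisor is $\eps\Theta+(1-\eps k_1)f^*\Xi$. Complete them to a basis of $W_m$ and apply Lemma~\ref{lem:adm}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
The base is klt by \eqref{eq:alpha}. Since $ND_F$ is very ample, products of sections of $A$ provide the first basis in Lemma~\ref{lem:product}, with $k_1=k$. Choose the second basis compatible with $\ord_P$. Letting $m\to\infty$ in Corollary~\ref{cor:ineq}(2) gives $\beta S(P)\le A_D(P)+C\eps\tau(P)$. By \eqref{eq:BJ},
\begin{equation}\label{eq:approx}
\delta(Z,B_Z+M_Z)\ge1-C(\eta+\kappa).
\end{equation}

To remove the error, we represent the moduli part with a fixed denominator. Apply b-semiampleness to a compactification of the fibration of $(\cX_U,\cD_U)$. By compatibility with dominant base change, there is an integer $q\ge2$, depending only on the family over $U$, with the following property. The function $A_\cD$ of $(\cX,\cD)\to\cZ$ is the log discrepancy function of $(\cZ,\cB+\frac1q\fd)$, where $\cB$ is the discriminant and $\fd$ is a linear system. We may assume that $q\cB$ is integral over the generic point of $T$.

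Let $\Pi$ be the divisor of $p_1\cdots p_e$. Let $\Xi\ge0$ be $\Q$-Cartier near a point of $Z$, and extend it locally to $\tilde\Xi$ on $\cZ$. By repeated inversion of adjunction and Section~\ref{sec:cbf}, the following are equivalent over a neighbourhood of that point:
\begin{align*}
(X,D+f^*\Xi)\text{ is lc}
&\iff(\cX,\cD+\Pi+f^*\tilde\Xi)\text{ is lc}\\
&\iff(\cZ,\cB+\tfrac1q\fd+\Pi+\tilde\Xi)\text{ is lc}\\
&\iff(Z,\cB|_Z+\tfrac1q\fd|_Z+\Xi)\text{ is lc}.
\end{align*}
The first two equivalences, with $\Xi=0$, show that neither $\cB$ nor a general member of $\fd$ contains $Z$. So the restrictions in the last line make sense, and $q\cB|_Z$ is integral.

Thus $(Z,\cB|_Z+\frac1q\fd|_Z)$ and $(Z,B_Z+M_Z)$ have the same log canonical thresholds. In particular the former is klt, and the two have the same stability threshold. By Lemma~\ref{lem:base}, the hypotheses of Lemma~\ref{lem:gapbase} hold with fixed constants. For $\kappa$ and $\eta$ small, \eqref{eq:approx} therefore implies $\delta(Z,B_Z+M_Z)\ge1$.
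\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
It suffices to prove that $(F,(1-t_0)D_F)$ is K-semistable for the geometric generic fibre $F$. Indeed, $D_F\sim_\Q-K_F$ and $(F,D_F)$ is lc, so the valuative criterion interpolates linearly to the coefficient $c$. Moreover K-semistability is open \cite{BLX}.

Suppose that it is not K-semistable. Choose $\sigma_0,\dots,\sigma_{\rho-1}\in H^0(X,A)$ forming a basis on the generic fibre, with $\sigma_0$ cutting out $ND_F$. They embed the generic fibre in $\PP^{\rho-1}$ over $\C(Z)$. The coordinates of its Chow form span a linear system on $Z$ without fixed components. Evaluating the Chow form at $r+1$ general hyperplanes shows that this system has degree $M^{r+1}\cdot H^{d-1}$, which is at most $Ck$ by Lemma~\ref{lem:degree}. By \eqref{eq:dom}, the Chow coordinates are represented by sections of $bH$ with $b\le Ck$.

Let $\theta$ and the forms $g_i$ of degree $e$ be as in Lemma~\ref{lem:gapfibre}. The $g_i(\sigma_0,\dots,\sigma_{\rho-1})$ are then global sections of a divisor that is $\Q$-linearly equivalent to $eN(D+k_1L)$, with $k_1\le Ck$. So the monomial bases of Lemma~\ref{lem:gapfibre} can be used in Lemma~\ref{lem:product}. We obtain an admissible $\Gamma\ge\beta\eps\Theta$, with $\beta\ge1-C(\eta+\kappa)$. Proposition~\ref{prop:linear}(1), applied to $\Gamma/\eps$, shows that
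\[
(F,(1-t_0)D_F+\beta t_0\Theta|_F)
\]
is klt. For $\kappa$ and $\eta$ small we have $\beta>1-\theta$, which contradicts Lemma~\ref{lem:gapfibre}.
\end{proof}

Next we pass to the moduli spaces.

\begin{proof}[Proof of Theorem~\ref{thm:disc}]
Shrink $U$ so that it maps to $\cM_c$. Let $V$ be a component of a smooth atlas of the normalization of $\cM_c$. Some component of $V\times_{\cM_c}U$ dominates both $V$ and $U$. Compactifying it over $V$ and resolving, we obtain a proper surjection $T\to V$ over which the universal family is a degenerating family. Part (1) now follows from Theorem~\ref{thm:main}.

For (2), use the notation from the proof of Theorem~\ref{thm:main}(2) near any point of $T$. By hypothesis the members of $\fd$ do not dominate $T$, so they are unions of fibres of $\cZ\to T$. A general member does not contain $Z$, so it is disjoint from $Z$. Comparing thresholds at general points of prime divisors of $Z$ gives $\cB|_Z=B_Z$. Hence $(\cZ,\cB)\to T$ is a $\Q$-Gorenstein family of K-semistable log Fano pairs, whose fibre over a point depends only on the corresponding pair $(X,D)$.

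The induced morphism from $T$ to the K-moduli space of the bases is thus constant on the fibres of $T\to V$. Since $V$ is normal, it factors through $V$. These morphisms agree at closed points on overlaps of charts, and the overlaps are reduced. So they descend to the normalized stack, and then to its good moduli space $M_c^\nu$.

Finally, suppose that the generic fibre is a conic with two reduced points. It becomes $(\PP^1,0+\infty)$ after a finite base change, so the moduli part is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:any}]
Choose an ample $\Q$-divisor $H$ on $Z$ with $-K_X-f^*H$ ample. Let $\alpha>0$ be the global log canonical threshold of $X$, and fix a positive rational $a<\min\{1,\alpha/4\}$. Choose $D\in|-K_X-af^*H|_\Q$ with $(X,2D)$ klt. Then $(X,D)$ is a fibred pair with fibration $f$ and $L\sim_\Q af^*H$.

For $0<\eps<a$, the divisor $-2aK_X-(L+\eps D)$ is ample. So $(X,2\Gamma)$ is lc for all $\Gamma\in|L+\eps D|_\Q$. By convexity $(X,(1-\eps)D+\Gamma)$ is lc. Thus $(X,(1-\eps)D)$ has global log canonical threshold at least $1$, and it is K-stable by \cite{BJ}. The last assertion is Theorem~\ref{thm:disc}(1).
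\end{proof}

\appendix
\section{Two finiteness lemmas}\label{app}

\begin{lemma}\label{lem:gapbase}
Fix positive integers $d$, $q\ge2$, $q_1$ and $v_1$. There is $\eta_1>0$ with the following property. Let $(Z,B+\frac1q\fd)$ be a $d$-dimensional projective klt pair with $qB$ effective and integral. Assume that $-q_1(K_Z+B+\frac1qG)$, for $G\in\fd$, is a very ample Cartier divisor of degree at most $v_1$. If $\delta(Z,B+\frac1q\fd)>1-\eta_1$, then $\delta(Z,B+\frac1q\fd)\ge1$.
\end{lemma}

\begin{proof}
We show that only finitely many values $\delta<1$ occur. Write $A$ for the log discrepancy function of $(Z,B+\frac1q\fd)$. Choose basis type divisors $\Xi_m$ whose thresholds $\lambda_m<1$ tend to $\delta$, and divisors $P_m$ computing these thresholds. By \eqref{eq:BJ}, $A(P_m)/S(P_m)\to\delta$.

For general $G\in\fd$, the pair $(Z,B+\frac1qG)$ is log Fano, and $P_m$ is an lc place of the lc pair $(Z,B+\frac1qG+\lambda_m\Xi_m)$. So $P_m$ is an lc place of a $\Q$-complement of $(Z,B+\frac1qG)$. By \cite[Theorem 3.5]{BLX}, it is an lc place of an $N'$-complement $B^+\ge B+\frac1qG$, where $N'$ depends only on $d$ and $q$.

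The varieties $Z$ are bounded. As in \eqref{eq:KZ}, the divisors $B$, $B^+$ and the members of $\fd$ have bounded degree. So the data $(Z,B,\fd,G,B^+)$ are bounded. After stratification and finite \'etale base change, they are fibres of finitely many $\Q$-Gorenstein families of such data over smooth irreducible bases. We may assume that each family has a fibrewise log resolution of $B^+$ and $\fd$, on which the moving part of $\fd$ is free.

In each family the resolution identifies the lc places of $B^+$ on different fibres. This identification preserves $A$. It preserves $S$ by the invariance of log plurigenera, as shown in \cite[Section 4]{BLX}. Hence the infimum of $A/S$ over the lc places of $B^+$ is a constant $\delta_i$ on the $i$-th family. If the data attached to $P_m$ occur in the $i$-th family, then $\delta\le\delta_i\le A(P_m)/S(P_m)$. So $\delta$ is one of the $\delta_i$.
\end{proof}

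For the second lemma, fix $r$, $\rho$, $N$, $t_0$ and a degree. Let $K\supset\C$ be a field, and let $F\subset\PP^{\rho-1}_K$ have dimension $r$ and the given degree. Put $D_F=\frac1N(z_0=0)$, where $z_0$ is the first coordinate. Call $F$ \textsf{unstable} if the following hold over $\overline K$: the variety $F$ is klt, $\cO_F(-NK_F)\cong\cO_F(1)$, the pair $(F,D_F)$ is lc, and $(F,(1-t_0)D_F)$ is not K-semistable.

\begin{lemma}\label{lem:gapfibre}
There are $\theta>0$ and $C$, depending only on the fixed data, such that every unstable $F$ admits forms $g_1,\dots,g_a$ of a common degree $e\le C$ with the following properties.
\begin{enumerate}
\item The coefficients of the $g_i$ are homogeneous polynomials over $\C$, of a common degree at most $C$, in the Chow coordinates of $F$.
\item For all $l\gg0$, the space $H^0(F,\cO_F(el))$ has a basis of monomials in the $g_i$ whose basis type divisor $\Theta\sim_\Q D_F$ makes $(F,(1-t_0)D_F+(1-\theta)t_0\Theta)$ non-klt.
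\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Corollary 1.2]{BLX}, the unstable varieties form a constructible subset of the Chow variety. By Noetherian induction, it suffices to prove the lemma on a dense open subset of any irreducible locally closed subset of this locus.

Let $F$ correspond to the generic point, with residue field $K$. By \cite{Zhu}, there is a geometrically irreducible divisor $E$ over $F$, defined over $K$, with
\[
A_{F,(1-t_0)D_F}(E)<(1-2\theta)\,t_0\,S(E)
\]
for some $\theta\in(0,\frac12)$. Here $S$ refers to $D_F$. For $e\gg0$, choose forms $g_i$ that give a basis of $H^0(F,\cO_F(e))$ compatible with $\ord_E$, and give $g_i$ the weight $\ord_E(g_i)$. Fix a monomial order in which monomials of larger weight are smaller in each degree. The standard monomials then give bases of the spaces $H^0(F,\cO_F(el))$ that are compatible with the filtration generated by the $g_i$.

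The $S$-invariant of this filtration tends to $S(E)$ as $e\to\infty$ \cite[Section 5]{BJ}. So we can fix $e$ such that, for $l\gg0$, the average weight of these bases divided by $elN$ exceeds $(1-\theta)S(E)$. This gives (2) at the generic point, and clearing denominators gives (1).

On a dense open subset, $E$ spreads out with constant log discrepancy, and each $g_i$ vanishes along it at least to its weight. After shrinking, the initial ideal of $F$ in the coordinates $g_i$ is also constant. So the same forms and monomials work on this open subset.
\end{proof}

\begin{thebibliography}{BCHM}

\bibitem[Amb]{Amb} F. Ambro, \emph{Shokurov's boundary property}, J. Differential Geom. 67 (2004).

\bibitem[ADL]{ADL} K. Ascher, K. DeVleming and Y. Liu, \emph{Wall crossing for K-moduli spaces of plane curves}, Proc. Lond. Math. Soc. 128 (2024).

\bibitem[BFMT]{BFMT} B. Bakker, S. Filipazzi, M. Mauri and J. Tsimerman, \emph{Baily--Borel compactifications of period images and the b-semiampleness conjecture}, arXiv:2508.19215.

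\bibitem[Bir]{Bir} C. Birkar, \emph{Anti-pluricanonical systems on Fano varieties}, Ann. of Math. 190 (2019).

\bibitem[BCHM]{BCHM} C. Birkar, P. Cascini, C. Hacon and J. McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. 23 (2010).

\bibitem[BJ]{BJ} H. Blum and M. Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. 365 (2020).

\bibitem[BLX]{BLX} H. Blum, Y. Liu and C. Xu, \emph{Openness of K-semistability for Fano varieties}, Duke Math. J. 171 (2022).

\bibitem[CFKP]{CFKP} I. Cheltsov, K. Fujita, T. Kishimoto and J. Park, \emph{K-stable Fano 3-folds in the families 2.18 and 3.4}, preprint (2023).

\bibitem[CP]{CP} G. Codogni and Zs. Patakfalvi, \emph{Positivity of the CM line bundle for families of K-stable klt Fano varieties}, Invent. Math. 223 (2021).

\bibitem[DR]{DR} R. Dervan and J. Ross, \emph{Stable maps in higher dimensions}, Math. Ann. 374 (2019).

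\bibitem[DJKQ]{DJKQ} K. DeVleming, L. Ji, P. Kennedy-Hunt and M. H. Quek, \emph{The K-moduli space of a family of conic bundle threefolds}, arXiv preprint (2024).

\bibitem[Fle]{Fle} H. Flenner, \emph{Restrictions of semistable bundles on projective varieties}, Comment. Math. Helv. 59 (1984).

\bibitem[Fuj]{Fuj} O. Fujino, \emph{Fundamental theorems for the log minimal model program}, Publ. Res. Inst. Math. Sci. 47 (2011).

\bibitem[FG]{FG} O. Fujino and Y. Gongyo, \emph{On the moduli b-divisors of lc-trivial fibrations}, Ann. Inst. Fourier 64 (2014).

\bibitem[Fjt]{Fjt} K. Fujita, \emph{Optimal bounds for the volumes of K\"ahler--Einstein Fano manifolds}, Amer. J. Math. 140 (2018).

\bibitem[HMX]{HMX} C. Hacon, J. McKernan and C. Xu, \emph{ACC for log canonical thresholds}, Ann. of Math. 180 (2014).

\bibitem[HH]{HH} K. Hashizume and M. Hattori, \emph{On boundedness and moduli spaces of K-stable Calabi--Yau fibrations over curves}, arXiv:2305.01244.

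\bibitem[Hat]{Hat} M. Hattori, \emph{On K-stability of Calabi--Yau fibrations}, arXiv:2203.11460.

\bibitem[IZ]{IZ} G. Inchiostro and J. Zhao, \emph{Projective moduli of log Calabi--Yau fibrations over curves}, arXiv:2607.23878.

\bibitem[Kaw]{Kaw} M. Kawakita, \emph{Inversion of adjunction on log canonicity}, Invent. Math. 167 (2007).

\bibitem[Kol]{Kol} J. Koll\'ar, \emph{Effective base point freeness}, Math. Ann. 296 (1993).

\bibitem[KM]{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lan]{Lan} A. Langer, \emph{Moduli spaces of sheaves in mixed characteristic}, Duke Math. J. 124 (2004).

\bibitem[Liu]{Liu} Y. Liu, \emph{The volume of singular K\"ahler--Einstein Fano varieties}, Compos. Math. 154 (2018).

\bibitem[LZ]{LZ} Y. Liu and C. Zhou, \emph{Non-proportional wall crossing for K-stability}, arXiv:2412.15725.

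\bibitem[PS]{PS} Yu. Prokhorov and V. Shokurov, \emph{Towards the second main theorem on complements}, J. Algebraic Geom. 18 (2009).

\bibitem[Xu]{Xu} C. Xu, \emph{K-stability of Fano varieties}, Cambridge University Press, 2025.

\bibitem[XZ20]{XZ20} C. Xu and Z. Zhuang, \emph{On positivity of the CM line bundle on K-moduli spaces}, Ann. of Math. 192 (2020).

\bibitem[XZ21]{XZ21} C. Xu and Z. Zhuang, \emph{Uniqueness of the minimizer of the normalized volume function}, Camb. J. Math. 9 (2021).

\bibitem[Zho]{Zhou} C. Zhou, \emph{On wall-crossing for K-stability}, Adv. Math. 413 (2023).

\bibitem[Zhu]{Zhu} Z. Zhuang, \emph{Optimal destabilizing centers and equivariant K-stability}, Invent. Math. 226 (2021).

\end{thebibliography}
\end{document}
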